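\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1.25in,a4paper]{geometry}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
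\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[The algebra of uniformly continuous Dirichlet series]{On the isomorphic type of the algebra of uniformly continuous Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Banach space with a Schauder basis is isomorphic to a complemented subspace of the algebra $\sA$ of uniformly continuous Dirichlet series, which is the infinite polydisc algebra. It follows that $\sA$ is isomorphic to Pe{\l}czy\'nski's universal space. In particular, $\sA$ has a Schauder basis, and its complemented subspaces are, up to isomorphism, exactly the separable Banach spaces with the bounded approximation property.
\end{abstract}

\maketitle

\section{Introduction}

Completing the Dirichlet polynomials $f(s)=\sum_{n=1}^Na_nn^{-s}$ with respect to
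$$\norm{f}_{\sH^p}=\left(\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^T\abs{f(it)}^p\,\dd t\right)^{1/p},\quad 1\leq p<\infty,$$
produces the Hardy spaces $\sH^p$. At $p=\infty$, the same procedure with the norm $\sup_{t\in\bR}\abs{f(it)}$ produces a separable uniform algebra, which we denote by $\sA$. Aron, Bayart, Gauthier, Maestre and Nestoridis \cite{ABGMN} showed that $\sA$ consists of the Dirichlet series that converge in the half-plane $\Re s>0$ to a uniformly continuous function. Bohr's correspondence identifies it with the infinite polydisc algebra.

One of the first things to ask about these spaces is how their elements can be expanded in series. The obvious expansion is governed by the partial sum operators
$$S_N:\sum_{n=1}^\infty a_nn^{-s}\mapsto\sum_{n=1}^Na_nn^{-s}.$$
For $1<p<\infty$, they are uniformly bounded on $\sH^p$ by a theorem of Helson, so the monomials $n^{-s}$ form a Schauder basis (see \cite{AOS}). This fails at both endpoints, where
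$$\norm{S_N}_{\sH^1\to\sH^1}\asymp\frac{\log N}{\log\log N}\qquad\text{and}\qquad\norm{S_N}_{\sA\to\sA}\asymp\log N.$$
For $\sH^1$, the upper bound is due to Bondarenko, Brevig, Saksman and Seip \cite{BBSS} and the lower bound to Andersson \cite{And}. For the supremum norm, they are due to Balasubramanian, Calado and Queff\'elec \cite{BCQ} and to Chen and Fu \cite{CF}, respectively. The question of whether $\sH^1$ has any basis at all was raised by Aleman, Olsen and Saksman \cite{AOS} and again by Saksman and Seip \cite[Problem 2.6]{SS}. It was answered very recently by Ma, Lu and Zu \cite{MLZ}, who constructed one. They also showed that no $\sH^p$ with $1\leq p<\infty$ and $p\neq2$ has an unconditional basis. To our knowledge, the basis problem has remained open for $\sA$. The polydisc algebras in finitely many variables do have bases, by Bochkarev's theorem \cite{Boc} and tensor products, but this gives no control that is uniform in the dimension.

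The purpose of this paper is to determine $\sA$ up to isomorphism, which settles the basis problem as a by-product. All Banach spaces below are complex. Recall that Pe{\l}czy\'nski \cite{Pel69} constructed a Banach space $U$ with a basis such that every Banach space with a basis is isomorphic to a complemented subspace of $U$, and that these properties determine $U$ up to isomorphism. A basis is called \emph{monotone} if its partial sum projections are contractions. Every basis is monotone for some equivalent norm.

\begin{theorem}\label{theorem:main}
Let $X$ be a Banach space with a monotone Schauder basis, and let $P_1,P_2,\dots$ be the partial sum projections of that basis. For every $\varepsilon>0$, there are bounded linear operators $J:X\to\sA$ and $Q:\sA\to X$ and integers $N_1<N_2<\cdots$ such that
$$QJ=I_X,\qquad\norm{J}\,\norm{Q}\leq1+\varepsilon,\qquad\text{and}\qquad S_{N_n}J=JP_n\quad(n\geq1).$$
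Consequently, $\sA$ is isomorphic to Pe{\l}czy\'nski's universal space $U$.
\end{theorem}

Thus the partial sums of Dirichlet series reproduce, on complemented subspaces of $\sA$, the partial sums of every Schauder basis. The theorem also describes all the complemented subspaces.

\begin{corollary}\label{corollary:main}
The space $\s A$ has a Schauder basis consisting of Dirichlet polynomials. A Banach space is isomorphic to a complemented subspace of $\sA$ if and only if it is separable and has the bounded approximation property.
\end{corollary}

For example, $\sA$ contains complemented copies of $\ell^2$, of $L^1[0,1]$, of James' space, of the trace class, and of every $\sH^p$ with $1\leq p<\infty$. The first of these shows that $\sA$ fails the Dunford--Pettis property. Bourgain \cite{Bou} proved that every polydisc algebra in finitely many variables has this property, so the theorem needs infinitely many variables.

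Some earlier results point in this direction. Milne \cite{Mil} showed that every Banach space is complemented in some uniform algebra, which is built from the dual ball of the given space. Cabello S\'anchez, P\'erez-Garc\'ia and Villanueva \cite{CPV} found uniformly complemented copies of the spaces $\ell^2_n$ in the projective tensor square of $c_0$, and by duality such copies exist in $\sA$. Ma, Lu and Zu \cite[Section 3.1]{MLZ} showed that, for $p<\infty$, the translation invariant subspaces of $L^p$ of a finite abelian group are almost contractively complemented in $\sH^p$. Note that no statement about finite-dimensional complemented subspaces can by itself give Theorem~\ref{theorem:main}. The $c_0$-sum of a dense sequence of finite-dimensional spaces contains all finite-dimensional spaces as uniformly complemented subspaces, but it contains no copy of $\ell^2$.

The idea of the proof is to spread a functional $\xi$ in the unit ball of $X^*$ over infinitely many independent blocks of variables, with the $n$th block carrying the $n$th coordinate of $\xi$. For $J$ to be bounded, neighbouring blocks must be forced to describe nearly the same $\xi$. For $Q$ to exist, the description must depend holomorphically on $\xi$. We reconcile these requirements by attaching a random label to each pair of neighbouring blocks. The label determines $\xi$ approximately, but its moments up to a high order do not depend on $\xi$ at all. Labels are compared by means of peak functions whose values lie close to the segment $[0,1]$, and this is what lets us treat conditional bases. The blocks obtained in this way are convex bodies rather than polydiscs, and a second use of the labels allows us to replace them by polydiscs.

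\section{The proof}

We begin by fixing notation. An \emph{analytic polynomial} on the torus $\bT^d$, where $1\leq d\leq\infty$, is a finite linear combination of monomials with nonnegative exponents. We also allow coefficients in a finite-dimensional space. Polynomials on a torus are given the supremum norm, and $m$ is the normalized arclength measure on $\bT$. By Kronecker's theorem, the substitution $z_j=p_j^{-s}$, where $p_j$ is the $j$th prime, identifies $\sA$ isometrically with the closure of the analytic polynomials in $C(\bT^\infty)$; see \cite{ABGMN} or \cite[Chapter 6]{QQ}. Setting any collection of the variables equal to zero is a contraction on $\sA$.

If $Z$ is a finite-dimensional normed space, then $\sP_M(Z)$ denotes the space of holomorphic polynomials on $Z$ of degree at most $M$, normed by the supremum over the unit ball. A \emph{mixed polynomial} on $Z$ is a polynomial in the coordinates and their complex conjugates. For $u,v\in\bC^D$, we write $u\cdot v=\sum_ju_jv_j$.

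The first two lemmas are standard. They provide the peak functions and the labels.

\begin{lemma}\label{lemma:peak}
For every $\delta>0$, there is a polynomial $\varphi$ in one variable such that $\varphi(0)=0$, $\varphi(1)=1$, and
$$\abs{\varphi(z)}+\abs{1-\varphi(z)}\leq1+\delta,\qquad\abs{\varphi(z)}\,\abs{1-z}^{1/2}\leq\delta$$
for all $\abs{z}\leq1$.
\end{lemma}

\begin{proof}
For $0<a<1$, the function $(1-z)^a$ belongs to the disc algebra. Its modulus is at most $2^a$ and its argument lies in $[-\pi a/2,\pi a/2]$. As $a\downarrow0$, its values therefore approach the segment $[0,1]$ uniformly. It also tends to $1$ uniformly outside every neighbourhood of $z=1$. Hence, for small $a$, the function $1-(1-z)^a$ satisfies both inequalities with $\delta/2$ in place of $\delta$. It remains to approximate this function uniformly by polynomials having the same values at $0$ and $1$.
\end{proof}

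\begin{lemma}\label{lemma:labels}
Let $n>M\geq1$ be integers and let $\cC$ be a finite set. There are a finite field $\bF$ and nonempty families $H_c$, $c\in\cC$, of functions from $\{1,\dots,n\}$ to $\bF$ with the following properties.
\begin{enumerate}[(i)]
\item If $h$ is chosen uniformly from $H_c$, then its values at any $M$ distinct points are independent and uniformly distributed in $\bF$.
\item If $h\in H_c$ and $h'\in H_{c'}$ agree at more than $M$ points, then $c=c'$ and $h=h'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\bF$ so large that both $\{1,\dots,n\}$ and $\cC$ can be regarded as subsets of $\bF$. Let $H_c$ consist of the restrictions of the polynomials $cx^M+a_{M-1}x^{M-1}+\dots+a_0$ with $a_0,\dots,a_{M-1}\in\bF$. Then (i) follows from Lagrange interpolation, and (ii) holds because a nonzero polynomial of degree at most $M$ has at most $M$ roots.
\end{proof}

This is the construction behind Reed--Solomon codes \cite{RS} and Shamir's secret sharing scheme \cite{Sha}. The next lemma replaces an arbitrary ball by a polydisc, as far as polynomials of bounded degree are concerned. It will be essential that $M$ does not depend on the ball and that constants are preserved.

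\begin{lemma}\label{lemma:ball}
For every integer $k\geq1$ and every $\delta>0$, there is an integer $M>k$ with the following property. For every finite-dimensional normed space $Z\neq\{0\}$ with closed unit ball $B$, there are an integer $d$, an analytic polynomial $\Phi:\bT^d\to B$ without constant term, and a linear map $R$ from the scalar analytic polynomials on $\bT^d$ to $\sP_M(Z)$ such that $\norm{R}\leq1+\delta$ and
$$R(g\circ\Phi)=g,\qquad g\in\sP_k(Z).$$
\end{lemma}

\begin{proof}
Choose $M>k$ so that $(M+k)/(M-k)\leq\sqrt{1+\delta}$.

\step{Step 1: A family of sets.}
Regard $Z$ as a real vector space, and let $V$ be the vertex set of a nondegenerate simplex that contains $B$ and satisfies $\sum_{v\in V}v=0$. Write $\pi_v(\omega)$, $v\in V$, for the barycentric coordinates of $\omega\in Z$. These are real affine functions of $\omega$. Given $0<r<1$ and an integer $n>M$, put
$$\Omega=\{\omega\in rB:n\pi_v(\omega)\in\bZ\text{ for all }v\in V\}.$$
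By taking first $r$ close to $1$ and then $n$ large, we can make $\Omega$ as dense in $B$ as we like. The mixed polynomials of degree at most $M$ that are bounded by $1$ on $B$ are equicontinuous on $B$. We may therefore fix $r$ and $n$ so that
\begin{equation}\label{eq:norming}
\sup_{B}\abs{p}\leq\sqrt{1+\delta}\,\max_{\Omega}\abs{p}
\end{equation}
for all mixed polynomials $p$ of degree at most $M$, and so that $M\norm{v}\leq rn$ for all $v\in V$. In particular, such polynomials are determined by their values on $\Omega$.

Let $\cC$ be the set of words $c=(c_1,\dots,c_n)\in V^n$ whose mean $\mu(c)=(c_1+\dots+c_n)/n$ lies in $\Omega$. The words with mean $\omega\in\Omega$ are exactly those in which each $v$ occurs $n\pi_v(\omega)$ times. Apply Lemma~\ref{lemma:labels} to $n$, $M$ and $\cC$, and set
$$I=\{(c,h):c\in\cC,\ h\in H_c\},\qquad Y=\{1,\dots,n\}\times\bF\times V.$$
To $i=(c,h)\in I$ we associate the set
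$$E_i=\{(x,h(x),c_x):1\leq x\leq n\}\subseteq Y,$$
and to $y=(x,a,v)\in Y$ we associate the vector $v_y=v/n$. We claim that
\begin{equation}\label{eq:intersections}
\Bigl\lVert\sum_{y\in E_A}v_y\Bigr\rVert\leq r\quad\text{for all }A\subseteq I,\qquad\text{where }E_A=\bigcap_{i\in A}E_i\text{ and }E_\emptyset=Y.
\end{equation}
Indeed, the sum is $0$ if $A$ is empty, and it is $\mu(c)$ if $A=\{(c,h)\}$. In all other cases it has at most $M$ terms, by Lemma~\ref{lemma:labels}(ii).

For $\omega\in\Omega$, define a probability measure $\nu_\omega$ on $I$ by choosing $c$ uniformly among the words with mean $\omega$ and then $h$ uniformly in $H_c$. If $y_1,\dots,y_j\in Y$ and $j\leq M$, then
\begin{equation}\label{eq:inclusion}
\omega\mapsto\nu_\omega\bigl(\{i\in I:y_1,\dots,y_j\in E_i\}\bigr)
\end{equation}
agrees on $\Omega$ with a mixed polynomial of degree at most $j$. To see this, we may assume that $y_1,\dots,y_j$ are distinct. If two of them have the same first coordinate, the probability is zero. Otherwise, let $j_v$ be the number of them with third coordinate $v$. By Lemma~\ref{lemma:labels}(i), the probability equals
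$$\frac{1}{\abs{\bF}^j\,(n)_j}\prod_{v\in V}\bigl(n\pi_v(\omega)\bigr)_{j_v},$$
where $(t)_j=t(t-1)\cdots(t-j+1)$. This has the required form.

\step{Step 2: A function on a finite group.}
Choose $\delta'>0$ so that $(1+\delta')^{\abs{I}}r\leq1$. Let $\varphi$ be given by Lemma~\ref{lemma:peak} for $\delta'$, let $\ell$ be its degree, and put $L=M\ell+1$. On the finite group
$$G=\{t=(t_i)_{i\in I}\in\bT^I:t_i^L=1\text{ for all }i\},$$
consider the $Z$-valued function
$$f(t)=\sum_{y\in Y}v_y\prod_{i:\,y\notin E_i}\varphi(t_i).$$
The product equals $\prod_{i\in I}\bigl(\varphi(t_i)+(1-\varphi(t_i))\mathbf{1}_{E_i}(y)\bigr)$. Expanding it gives
$$f(t)=\sum_{A\subseteq I}\Bigl(\prod_{i\in A}(1-\varphi(t_i))\prod_{i\notin A}\varphi(t_i)\Bigr)\sum_{y\in E_A}v_y,$$
so \eqref{eq:intersections} yields $\norm{f(t)}\leq(1+\delta')^{\abs{I}}r\leq1$. Thus $f$ maps $G$ into $B$.

For $y\in Y$, let $\Lambda_y$ be the set of characters $t\mapsto\prod_it_i^{\lambda_i}$ of $G$ for which $\lambda_i=0$ when $y\in E_i$ and $1\leq\lambda_i\leq\ell$ when $y\notin E_i$. Since $\varphi(0)=0$, the spectrum of $f$ is contained in $\Lambda=\bigcup_y\Lambda_y$.

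Let $\sigma_i$ be the uniform probability measure on the subgroup of $G$ on which all coordinates other than $t_i$ equal $1$. If a polynomial in $t$ has degree less than $L$ in $t_i$, then its integral against $\sigma_i$ is its value at the point with $t_i=0$ and all other coordinates equal to $1$. For $\omega\in\Omega$, define the probability measure
$$\sigma_\omega=\sum_{i\in I}\nu_\omega(\{i\})\,\sigma_i.$$
If $j\leq M$ and $\gamma_1\in\Lambda_{y_1},\dots,\gamma_j\in\Lambda_{y_j}$, then $\int\gamma_1\cdots\gamma_j\,\dd\sigma_i$ is $1$ when $y_1,\dots,y_j\in E_i$ and $0$ otherwise. By \eqref{eq:inclusion}, we conclude that for $j\leq M$ and $\gamma_1,\dots,\gamma_j\in\Lambda$,
\begin{equation}\label{eq:moments}
\omega\mapsto\int_G\gamma_1\cdots\gamma_j\,\dd\sigma_\omega\quad\text{is a mixed polynomial of degree at most }j.
\end{equation}
Similarly, if $g\in\sP_M(Z)$ and $i=(c,h)$, then $\int g\circ f\,\dd\sigma_i=g\bigl(\sum_{y\in E_i}v_y\bigr)=g(\mu(c))$. Hence
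\begin{equation}\label{eq:reproducing}
\int_Gg\circ f\,\dd\sigma_\omega=g(\omega),\qquad g\in\sP_M(Z),\quad\omega\in\Omega.
\end{equation}

\step{Step 3: Passing to a polydisc.}
Let $\Gamma$ be the dual group of $G$, and introduce variables $z_\alpha,w_\beta\in\bT$ indexed by $\alpha,\beta\in\Gamma$. Call the monomial $z_\alpha w_\beta$ an \emph{edge} if $\alpha\beta\in\Lambda$. Let $\sB_j$ be the span of the products of $j$ edges, with $\sB_0=\bC$, and let $\sB=\bigoplus_{j\geq0}\sB_j$. Define
$$\Psi(z,w)=\frac{1}{\abs{G}}\sum_{\alpha,\beta\in\Gamma}\widehat f(\alpha\beta)z_\alpha w_\beta=\sum_{t\in G}\check z(t)\check w(t)f(t),$$
where
$$\widehat f(\gamma)=\frac{1}{\abs{G}}\sum_{t\in G}f(t)\overline{\gamma(t)}\qquad\text{and}\qquad\check z(t)=\frac{1}{\abs{G}}\sum_{\alpha\in\Gamma}z_\alpha\overline{\alpha(t)}.$$
The first formula for $\Psi$ shows that its coordinates belong to $\sB_1$. The second shows that $\Psi$ takes its values in $B$, because $\sum_t\abs{\check z(t)}^2=\sum_t\abs{\check w(t)}^2=1$ by Parseval's identity. For $t\in G$, let $\iota(t)$ be the point with $z_\alpha=\alpha(t)$ and $w_\beta=\beta(t)$. Then $\Psi\circ\iota=f$, and the composition of any edge with $\iota$ is a character in $\Lambda$.

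By Hall's marriage theorem, a monomial $z^aw^b$ with $(a,b)\in\bZ^\Gamma\times\bZ^\Gamma$ is a product of edges if and only if
$$a\geq0,\qquad b\geq0,\qquad\sum_\alpha a_\alpha=\sum_\beta b_\beta,\qquad\sum_{\alpha\in W}a_\alpha\leq\sum_{\beta\in W^{-1}\Lambda}b_\beta\quad\text{for all }W\subseteq\Gamma.$$
Here the theorem is applied to the bipartite graph with $a_\alpha$ copies of $\alpha$ on one side and $b_\beta$ copies of $\beta$ on the other. Writing the equality as two inequalities, we can express these conditions as $T(a,b)\geq0$, where $T:\bZ^\Gamma\times\bZ^\Gamma\to\bZ^d$ is an injective homomorphism and the inequality is understood coordinatewise.

The dual homomorphism $\tau:\bT^d\to\bT^\Gamma\times\bT^\Gamma$ is surjective, and composition with $\tau$ sends $z^aw^b$ to the monomial with exponent $T(a,b)$. Hence $F\mapsto F\circ\tau$ maps $\sB$ isometrically onto the space of those analytic polynomials on $\bT^d$ whose exponents lie in the range of $T$. Averaging over translations by the kernel of $\tau$ retains exactly the monomials with exponents in this range. There is consequently a linear contraction $\mathcal{E}$ from the analytic polynomials on $\bT^d$ to $\sB$ such that
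$$\mathcal{E}(F\circ\tau)=F,\qquad F\in\sB.$$
We put $\Phi=\Psi\circ\tau$. This is an analytic polynomial with values in $B$, and it has no constant term since $T$ is injective.

\step{Step 4: The operator $R$.}
Let $P$ be an analytic polynomial on $\bT^d$, and write $\mathcal{E}P=\sum_jF_j$ with $F_j\in\sB_j$. By \eqref{eq:moments}, for each $j\leq M$ there is a unique mixed polynomial $p_j$ of degree at most $j$ such that
$$p_j(\omega)=\int_GF_j\circ\iota\,\dd\sigma_\omega,\qquad\omega\in\Omega.$$
Put $\kappa_j=\min\{1,(M-j)/(M-k)\}$ for $0\leq j\leq M$, and define
$$RP(\omega)=\int_{\bT}\sum_{j=0}^M\kappa_j\zeta^jp_j(\overline{\zeta}\omega)\,\dd m(\zeta).$$
A term of $p_j$ of degree $a$ in $\omega$ and degree $b$ in $\overline\omega$ survives the integration only if $a-b=j$. As $a+b\leq j$, this forces $a=j$ and $b=0$. Hence $RP\in\sP_M(Z)$, and $R$ is clearly linear.

The numbers $\kappa_j$, followed by zeros, are the Fourier coefficients with nonnegative index of a de la Vall\'ee Poussin kernel whose $L^1$ norm is at most $(M+k)/(M-k)$. Since $\mathcal{E}P(\zeta z,w)=\sum_j\zeta^jF_j(z,w)$, it follows that
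$$\Bigl\lVert\sum_{j=0}^M\kappa_j\zeta^jF_j\Bigr\rVert\leq\sqrt{1+\delta}\,\norm{P},\qquad\zeta\in\bT.$$
Each $\sigma_\omega$ is a probability measure, so the same bound holds for $\abs{\sum_j\kappa_j\zeta^jp_j}$ on $\Omega$. By \eqref{eq:norming}, this function is at most $(1+\delta)\norm{P}$ on $B$, and therefore $\norm{R}\leq1+\delta$.

Finally, let $P=g\circ\Phi$, where $g\in\sP_k(Z)$ has the homogeneous expansion $g=\sum_jg_j$. Then $F_j=g_j\circ\Psi$, so $F_j\circ\iota=g_j\circ f$, and \eqref{eq:reproducing} gives $p_j=g_j$. Since $\kappa_j=1$ for $j\leq k$, we obtain $RP=g$.
\end{proof}

\begin{remark}
Several devices in this proof are borrowed. That averages over words with prescribed letter counts are polynomials in the counts is the symmetrization principle of Minsky and Papert \cite{MP}. The bilinear form $\Psi$ comes from the passage between group algebras and tensor algebras introduced by Varopoulos \cite{Var}. Turning linear inequalities into the exponents of new variables, and then averaging over a subgroup, is the method of \cite[Section 3.1]{MLZ}, which builds on the contractive projections studied by Brevig, Ortega-Cerd\`a and Seip \cite{BOS}.
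\end{remark}

We now have everything we need for the main result.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $(e_n)_{n\geq1}$ be the basis, normalized so that $\norm{e_n}=1$. Its coefficient functionals satisfy $\norm{e_n^*}\leq2$. Put $P_0=0$, and let $K$ be the closed unit ball of $X^*$. For $\xi\in K$, we have $P_n^*\xi=\sum_{j\leq n}\xi(e_j)e_j^*\in K$.

Choose numbers $0<\delta_n\leq1$, $n\geq0$, with $13\sum_n\delta_n\leq\log(1+\varepsilon)$. Let $\varphi_n$ be given by Lemma~\ref{lemma:peak} for $\delta_n$. For $n\geq1$, put
$$k_n=1+\deg\varphi_{n-1}+\deg\varphi_n,$$
and let $M_n$ be given by Lemma~\ref{lemma:ball} for $k_n$ and $\delta_n$.

\step{Step 1: The labels.}
For every $n\geq0$, we construct an integer $D_n$ and nonempty finite sets $\Theta_n(\xi)$, $\xi\in K$, of Euclidean unit vectors in $\bR^{D_n}$ with the following properties.
\begin{enumerate}[(a)]
\item If $\theta\in\Theta_n(\xi)$, $\theta'\in\Theta_n(\xi')$ and $\abs{\theta\cdot\theta'}>1/2$, then $\norm{P_n^*(\xi-\xi')}\leq\delta_n$.
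\item For $n\geq1$, the average over $\Theta_n(\xi)$ of a polynomial of degree at most $M_n+M_{n+1}$ does not depend on $\xi$.
\end{enumerate}
For $n=0$, take $D_0=1$ and $\Theta_0(\xi)=\{1\}$. For $n\geq1$, the set $P_n^*K$ is bounded and finite-dimensional. Hence there is a finite partition $\cC$ of $K$ such that $\norm{P_n^*(\xi-\xi')}\leq\delta_n$ whenever $\xi$ and $\xi'$ lie in the same cell. Apply Lemma~\ref{lemma:labels} to $\cC$, with $M=M_n+M_{n+1}$ and with functions defined on $2M$ points. If $\xi$ lies in the cell $c$, let $\Theta_n(\xi)$ consist of the indicator vectors of the graphs of the functions in $H_c$, divided by $\sqrt{2M}$. Graphs coming from different cells have at most $M$ points in common, which gives (a). A monomial of degree at most $M$ involves the values of $h$ at no more than $M$ points, which gives (b).

\step{Step 2: The blocks.}
For $n\geq1$, let $B_n$ be the closed convex hull in $\bC^{D_{n-1}}\times\bC^{D_{n-1}}\times\bC^{D_n}$ of the points
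$$\zeta\,\bigl(\theta,\ \xi(e_n)\theta,\ \theta'\bigr),\qquad\zeta\in\bT,\quad\xi\in K,\quad\theta\in\Theta_{n-1}(\xi),\quad\theta'\in\Theta_n(\xi).$$
The set $B_n$ is compact, convex and balanced, so it is the closed unit ball of a norm on its linear span $Z_n$. We write the points of $Z_n$ as $\omega_n=(u_n,y_n,v_n)$, and we let $v_0$ be the constant $1$. For $n\geq0$, define
$$s_n=v_n\cdot u_{n+1},\qquad t_{n+1}=v_n\cdot y_{n+1},\qquad\chi_n=\varphi_n(s_n),\qquad\Pi_{n+1}=\chi_0\chi_1\cdots\chi_n,$$
and put $\Pi_0=1$. The functions that will represent the basis vectors are
$$g_n=\Pi_nt_n,\qquad n\geq1.$$
Note that $g_n$ is a holomorphic polynomial in $\omega_1,\dots,\omega_n$, of degree at most $k_j$ in $\omega_j$, and that it vanishes when $\omega_n=0$.

\step{Step 3: An upper bound.}
We claim that on $B_1\times\dots\times B_N$,
\begin{equation}\label{eq:upper}
\Bigl\lvert\sum_{n=1}^Na_ng_n\Bigr\rvert\leq\prod_{n=0}^\infty(1+12\delta_n)\,\Bigl\lVert\sum_{n=1}^Na_ne_n\Bigr\rVert
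\end{equation}
for all scalars $a_1,\dots,a_N$. By continuity, we may assume that each $\omega_n$ is a finite convex combination of the points that generate $B_n$. We write this as
$$\omega_n=\bE\bigl[\zeta_n(\theta_n,\ \xi_n(e_n)\theta_n,\ \theta_n')\bigr],$$
where $\zeta_n\in\bT$, $\xi_n\in K$, $\theta_n\in\Theta_{n-1}(\xi_n)$ and $\theta_n'\in\Theta_n(\xi_n)$ are random variables taking finitely many values. We take the quadruples with different $n$ to be independent, and we put $\zeta_0=\theta_0'=1$ and $\xi_0=0$. Let
$$\eta_n=\bE P_n^*\xi_n\in K\qquad\text{and}\qquad\Delta_n=\eta_n+t_{n+1}e_{n+1}^*-\eta_{n+1}.$$

Fix $0\leq n<N$, and put $\gamma=\zeta_n\zeta_{n+1}\,\theta_n'\cdot\theta_{n+1}$, so that $\abs{\gamma}\leq1$. By independence, $s_n=\bE\gamma$ and $t_{n+1}=\bE[\gamma\,\xi_{n+1}(e_{n+1})]$. Hence $\abs{s_n}\leq1$, and
$$\Delta_n=\bE\bigl[P_n^*(\xi_n-\xi_{n+1})+(\gamma-1)\,\xi_{n+1}(e_{n+1})\,e_{n+1}^*\bigr].$$
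If $\abs{1-\gamma}<1/2$, then $\norm{P_n^*(\xi_n-\xi_{n+1})}\leq\delta_n$ by (a). Otherwise this norm is at most $2\leq4\abs{1-\gamma}$. Since $\bE\abs{1-\gamma}^2\leq2-2\Re s_n\leq2\abs{1-s_n}$, we get
$$\norm{\Delta_n}\leq\delta_n+6\,\bE\abs{1-\gamma}\leq\delta_n+9\abs{1-s_n}^{1/2}.$$
Lemma~\ref{lemma:peak} gives $\abs{\chi_n}\leq2$ and $\abs{\chi_n}\abs{1-s_n}^{1/2}\leq\delta_n$, and so
\begin{equation}\label{eq:error}
\abs{\chi_n}\,\norm{\Delta_n}\leq11\delta_n.
\end{equation}

Now consider the functionals
$$\rho_n=\sum_{j=1}^ng_je_j^*-\Pi_n\eta_n\in X^*.$$
We have $\rho_0=0$. Using $g_{n+1}=\Pi_n\chi_nt_{n+1}$ and $\Pi_{n+1}=\Pi_n\chi_n$, we find that
$$\rho_{n+1}=\rho_n+\Pi_n\bigl((1-\chi_n)\eta_n+\chi_n\Delta_n\bigr).$$
By \eqref{eq:error} and the first inequality of Lemma~\ref{lemma:peak},
\begin{align*}
\norm{\rho_{n+1}}+\abs{\Pi_{n+1}}&\leq\norm{\rho_n}+\abs{\Pi_n}\bigl(\abs{1-\chi_n}+\abs{\chi_n}+11\delta_n\bigr)\\
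&\leq(1+12\delta_n)\bigl(\norm{\rho_n}+\abs{\Pi_n}\bigr).
\end{align*}
Induction yields
$$\Bigl\lVert\sum_{j=1}^Ng_je_j^*\Bigr\rVert\leq\norm{\rho_N}+\abs{\Pi_N}\leq\prod_{n=0}^\infty(1+12\delta_n).$$
Applying this functional to $\sum_{n\leq N}a_ne_n$ proves \eqref{eq:upper}.

\step{Step 4: A left inverse.}
Let $F$ be a holomorphic polynomial on $Z_1\times\dots\times Z_N$ of degree at most $M_n$ in $\omega_n$ for each $n$, and let $\norm{F}$ be its supremum on $B_1\times\dots\times B_N$. Given $\xi\in K$, choose $\theta_n\in\Theta_n(\xi)$, $0\leq n\leq N$, uniformly and independently. Then the random points
\begin{equation}\label{eq:points}
\omega_n=\bigl(\theta_{n-1},\ \xi(e_n)\theta_{n-1},\ \theta_n\bigr)
\end{equation}
belong to $B_n$. Define
$$\widetilde F(\xi)=\bE F(\omega_1,\dots,\omega_N),$$
so that $\abs{\widetilde F(\xi)}\leq\norm{F}$.

The key point is that $\widetilde F$ is a holomorphic polynomial in $\xi(e_1),\dots,\xi(e_N)$, even though the sets $\Theta_n(\xi)$ depend discontinuously on $\xi$. To see this, extend $F$ to the ambient coordinate spaces without increasing its degrees. Substituting \eqref{eq:points} gives a finite expansion
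$$F(\omega_1,\dots,\omega_N)=\sum_\alpha\xi(e_1)^{\alpha_1}\cdots\xi(e_N)^{\alpha_N}F_\alpha(\theta_1,\dots,\theta_N),$$
in which the polynomials $F_\alpha$ do not depend on $\xi$. The vector $\theta_n$ enters only through $\omega_n$ and $\omega_{n+1}$, so $F_\alpha$ has degree at most $M_n+M_{n+1}$ in $\theta_n$. By (b) and independence, $\bE F_\alpha$ does not depend on $\xi$.

The linear part of $\widetilde F$ is therefore of the form $\xi\mapsto\xi(x_F)$ for a unique vector $x_F$ in the span of $e_1,\dots,e_N$. Since
$$\xi(x_F)=\int_\bT\widetilde F(\zeta\xi)\,\overline\zeta\,\dd m(\zeta),\qquad\xi\in K,$$
we have $\norm{x_F}\leq\norm{F}$. The map $F\mapsto x_F$ is linear, and $x_F$ does not change if we regard $F$ as a function of more blocks. At the points \eqref{eq:points}, we have $s_n=\theta_n\cdot\theta_n=1$, so $\chi_n=1$, and $t_n=\xi(e_n)$. Thus $\widetilde{g_n}(\xi)=\xi(e_n)$, that is,
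\begin{equation}\label{eq:inverse}
x_{g_n}=e_n.
\end{equation}

\step{Step 5: The operators $J$ and $Q$.}
Let $d_n$, $\Phi_n$ and $R_n$ be given by Lemma~\ref{lemma:ball} for $Z_n$, $k_n$ and $\delta_n$. We assign to the $n$th block a set of $d_n$ primes, different blocks receiving disjoint sets, and we let $z^{(n)}\in\bT^{d_n}$ denote the corresponding variables of $\bT^\infty$. Define
$$Je_n=g_n\bigl(\Phi_1(z^{(1)}),\dots,\Phi_n(z^{(n)})\bigr).$$
By \eqref{eq:upper}, $J$ extends to an operator from $X$ to $\sA$ with $\norm{J}\leq\prod_n(1+12\delta_n)$.

Let $P$ be an analytic polynomial on $\bT^\infty$. Set all variables that belong to no block equal to zero. The result $P'$ depends only on $z^{(1)},\dots,z^{(N)}$ for some $N$, and we put
$$F=(R_1\otimes\dots\otimes R_N)P'\qquad\text{and}\qquad QP=x_F.$$
This does not depend on the choice of $N$, because $R_n1=1$ for every $n$. Applying the operators $R_n$ one at a time, with the other variables held fixed, we see that $\norm{F}\leq\prod_n(1+\delta_n)\norm{P}$. Hence $Q$ extends to an operator from $\sA$ to $X$ with $\norm{Q}\leq\prod_n(1+\delta_n)$. Our choice of the $\delta_n$ gives $\norm{J}\,\norm{Q}\leq1+\varepsilon$.

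The polynomial $g_n$ belongs to $\sP_{k_1}(Z_1)\otimes\dots\otimes\sP_{k_n}(Z_n)$. For $P=Je_n$, Lemma~\ref{lemma:ball} therefore gives $F=g_n$, and \eqref{eq:inverse} gives $QJe_n=e_n$. Thus $QJ=I_X$.

It remains to choose the primes. Since $g_n$ vanishes when $\omega_n=0$ and $\Phi_n$ has no constant term, every monomial in $Je_n$ contains a variable from the $n$th block. Put $N_0=1$. Inductively, take all primes of the $n$th block to be larger than $N_{n-1}$, and then take $N_n$ larger than these primes and larger than the length of the Dirichlet polynomial $Je_n$. Then $Je_n$ involves only terms $j^{-s}$ with $N_{n-1}<j\leq N_n$, and consequently $S_{N_n}J=JP_n$.

\step{Step 6: The isomorphism.}
The space $\sA$ is separable and has the bounded approximation property. Indeed, the operators that set $z_j=0$ for $j>d$ and take the $d$th Fej\'er mean in each of $z_1,\dots,z_d$ are contractions of finite rank that converge strongly to the identity. By a theorem of Pe{\l}czy\'nski \cite{Pel71} and of Johnson, Rosenthal and Zippin \cite{JRZ}, every separable Banach space with the bounded approximation property is isomorphic to a complemented subspace of a space with a basis, and hence of $U$. Thus $U\cong\sA\oplus W$ for some Banach space $W$. By the first part of the theorem, applied to $U$ with an equivalent norm, we also have $\sA\cong U\oplus W'$ for some $W'$.

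We finish with Pe{\l}czy\'nski's decomposition method. The space $\ell^2(U)$ has a basis, so $U\cong\ell^2(U)\oplus W''$ for some $W''$. As $\ell^2(U)$ is isomorphic to its square, it follows that $U\cong\ell^2(U)\oplus U\cong\ell^2(U)$. Therefore
$$U\cong\ell^2(\sA)\oplus\ell^2(W)\cong\sA\oplus U\qquad\text{and}\qquad\sA\cong U\oplus U\oplus W'\cong U\oplus\sA,$$
and we conclude that $\sA\cong U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:main}]
Since $U$ has a basis, so does $\sA$. A sufficiently small perturbation of a basis is again a basis, and the Dirichlet polynomials are dense in $\sA$, so the basis can be chosen to consist of Dirichlet polynomials. Separability and the bounded approximation property pass to complemented subspaces. Conversely, a Banach space with these two properties is isomorphic to a complemented subspace of $U\cong\sA$, by the theorem of \cite{Pel71,JRZ} quoted above.
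\end{proof}

\end{document}
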